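\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{cor}[mydef]{Corollary}
\newtheorem{defin}[mydef]{Definition}
\newtheorem{remark}[mydef]{Remark}
\newtheorem{fact}[mydef]{Fact}
\newtheorem{hyp}[mydef]{Hypothesis}

\newcommand{\K}{\mathbf{K}}
\newcommand{\Ksat}{\K^{\lambda^+\text{-sat}}_{\lambda^+}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ts}{\mathfrak{t}}
\newcommand{\lea}{\le_{\K}}
\newcommand{\gtp}{\mathbf{tp}}
\newcommand{\gS}{\mathbf{S}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\tleq}{\trianglelefteq}
\newcommand{\ba}{\bar{a}}
\newcommand{\bb}{\bar{b}}

\title{A short proof of tameness from two successive good frames}
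\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{abstract elementary classes, good frames, tameness, weak diamond}

\begin{document}

\begin{abstract}
Vasey proved that if $2^\lambda < 2^{\lambda^+}$, then an abstract elementary class with a categorical good $\lambda$-frame and a good $\lambda^+$-frame is $(\lambda, \lambda^+)$-tame, and the first frame determines forking in the second over saturated models. We give a short direct proof, which uses neither a nonforking relation on models nor the theory of successful frames.

Given a model of cardinality $\lambda^+$, we place a copy of it inside a universal extension in such a way that self-embeddings of small pieces of the extension lift to self-embeddings fixing the whole copy. Tameness follows at once.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A good $\lambda$-frame, introduced by Shelah \cite[Chapter II]{Sh09}, equips the models of cardinality $\lambda$ in an abstract elementary class (AEC) with a notion of forking modeled on that of a superstable theory. Its axioms speak about one cardinal only. Tameness, isolated by Grossberg and VanDieren \cite{GV06}, connects different cardinals: an AEC is $(\lambda, \lambda^+)$-tame when distinct orbital types over a model of cardinality $\lambda^+$ already differ over a submodel of cardinality $\lambda$.

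By work of Boney \cite{Bo14}, Jarden \cite{Ja16}, and Boney and Vasey \cite{BV17}, tameness and amalgamation in $\lambda^+$ turn a good $\lambda$-frame $\s$ into a good $\lambda^+$-frame $\s_{\lambda^+}$. Vasey \cite[6.8]{Va20} found a converse, which he went on to apply to the categoricity spectrum \cite{Va19}. The purpose of this paper is to give a simpler proof of that converse:

\textbf{Corollary \ref{main-cor}.}
Suppose that $\K$ is an AEC, $\lambda \ge \LS(\K)$, and $2^\lambda < 2^{\lambda^+}$. Let $\s$ be a categorical good $\lambda$-frame on $\K_\lambda$ and let $\ts$ be a good $\lambda^+$-frame on $\K_{\lambda^+}$. Then $\K$ is $(\lambda, \lambda^+)$-tame. Moreover, $\ts \rest \Ksat$ and $\s_{\lambda^+} \rest \Ksat$ coincide on the types that are basic for both.

Tameness is obtained for all types over all models of cardinality $\lambda^+$, and neither frame has to be type-full. The proviso on basic types is the one made in \cite[5.17]{Va20}, from which Vasey derives the second assertion. It cannot be omitted, and it is vacuous for type-full frames (Remark \ref{basic-rmk}).

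The proof in \cite{Va20}, which is the only earlier one we know of, rests on a long development. From uniqueness triples one constructs Shelah's nonforking relation NF on quadruples of models, and establishes its uniqueness, symmetry and long transitivity \cite[\S II.6]{Sh09}. One then studies the ordering that NF induces on $\K_{\lambda^+}$ and the possible failure of its smoothness \cite[\S\S II.7--8]{Sh09}, \cite{JS13}. An argument with maximal pairs, building on \cite{Ja16}, shows that this ordering is the usual one on saturated models. A further step handles the other models, and the comparison of the two frames uses the upward transfer theorem and the canonicity of good frames.

None of this development is needed here. Our starting point is that universality passes to submodels: if $N$ is universal over $M$, and $P \lea M$ has the same cardinality, then $N$ realizes \emph{every} type over $P$. So there is no need to show that all extensions of $P$ are well behaved. It suffices to fix $M$ and $N$, and to find one well-placed copy of $P$ inside $M$. We build the copy along resolutions $\seq{B_i : i < \lambda^+}$ of the copy and $\seq{A_i : i < \lambda^+}$ of $N$, so that every embedding of $A_i$ into itself fixing $B_i$ extends to an embedding of $A_{i+1}$ into itself fixing $B_{i+1}$. If $a$ and $b$ have the same type over each $B_i$, then one of these embeddings takes $a$ to $b$, and it lifts to an embedding of $N$ fixing $P$. The lifting property is transitive and passes to unions for trivial reasons, which is why it can replace NF.

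Several ingredients are adapted from earlier work, and we prove them in the form we need. Uniqueness triples, their construction by a weak diamond argument, and their use in towers are due to Shelah \cite[\S\S II.5--6]{Sh09}; the version assuming a universal extension in $\lambda^+$ is written out in \cite[E.8]{Va17}. Lemma \ref{conj-lem} is a variant of Shelah's conjugation lemma \cite[III.1.21]{Sh09}. Lemma \ref{pair-lem} is an instance of the property Vasey calls being decent, and its proof is a shortening of \cite[3.2, 4.4]{Va20}. Building a submodel of $M$ independently from a resolution of $N$ is an idea from Shelah's analysis of smoothness \cite[II.8.5]{Sh09}, \cite[9.1.13]{JS13}. To our knowledge, what is new is the reduction to a single copy, the use of the lifting property in place of NF, and the direct comparison of the frames in Section \ref{forking-sec}.

The reader needs only the basic theory of AECs. Beyond it we quote two results, the uniqueness of limit models in a good frame and the Devlin--Shelah weak diamond. Both are stated in Section \ref{prelim-sec}.

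\section{Preliminaries}\label{prelim-sec}

\subsection{Notational conventions}

We fix an AEC $\K$ and a cardinal $\lambda \ge \LS(\K)$. \emph{Embedding} means $\K$-embedding, \emph{submodel} means $\lea$-submodel, and to \emph{fix} a set is to fix it pointwise. A model is \emph{small} if it has cardinality $\lambda$. A \emph{resolution} of $M \in \K_{\lambda^+}$ is an increasing continuous chain $\seq{M_i : i < \lambda^+}$ of small models with union $M$. Types are orbital types, and $\gS(M)$ is the set of types of length one over $M$. The class of saturated models of cardinality $\lambda^+$ is denoted $\Ksat$.

We call $\K$ \emph{$(\lambda, \lambda^+)$-tame} if for all $M \in \K_{\lambda^+}$, two members of $\gS(M)$ that agree on every small submodel of $M$ are equal.

\subsection{Universal extensions and saturation}

Let $\mu \ge \LS(\K)$ and let $M \lea N$ be in $\K_\mu$. Then $N$ is \emph{universal over $M$} if every extension of $M$ in $\K_\mu$ embeds into $N$ over $M$. For an infinite regular $\delta \le \mu$, we call $N$ a \emph{$\delta$-limit over $M$} if it is the union of an increasing continuous chain $\seq{M_i : i < \delta}$ in $\K_\mu$ with $M_0 = M$ and each $M_{i+1}$ universal over $M_i$. A \emph{$\delta$-limit} is a $\delta$-limit over some model.

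The next two facts are standard; see \cite[\S II.1]{Sh09}, in particular II.1.14 and II.1.16 there. We often use them silently.

\begin{fact}\label{univ-fact}
Assume that $\K_\mu$ has amalgamation and $\K$ is stable in $\mu$.
\begin{enumerate}
\item Every model in $\K_\mu$ has a universal extension in $\K_\mu$.
\item\label{univ-down} If $M' \lea M \lea N \lea N'$ are in $\K_\mu$ and $N$ is universal over $M$, then $N'$ is universal over $M'$.
\item\label{bf} If $N$ and $N'$ are $\delta$-limits over $M$ and $M'$ respectively, then every isomorphism $M \cong M'$ extends to an isomorphism $N \cong N'$.
\end{enumerate}
\end{fact}

\begin{fact}\label{sat-fact}
Assume that $\K_\lambda$ is nonempty, has amalgamation, joint embedding and no maximal models, and that $\K$ is stable in $\lambda$. Then $\Ksat$ has exactly one model up to isomorphism. For $N, N' \in \Ksat$:
\begin{enumerate}
\item Every model of cardinality $\lambda$ or $\lambda^+$ embeds into $N$. If $B \lea C$ are small, every embedding of $B$ into $N$ extends to $C$.
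\item Every isomorphism from a small submodel of $N$ onto a small submodel of $N'$ extends to an isomorphism $N \cong N'$.
\item Two tuples of length at most $\lambda$ in $N$ have the same type over a small $B \lea N$ if and only if an automorphism of $N$ fixing $B$ takes one to the other.
\end{enumerate}
\end{fact}

\subsection{Frames}

We use good frames as in \cite[2.1.1]{JS13}, \cite{Bo14} and \cite{Va20}, so no superlimit is required. If there is a good $\mu$-frame on $\K_\mu$, then $\K_\mu$ is nonempty, has amalgamation, joint embedding and no maximal models, and $\K$ is stable in $\mu$. The frame provides an isomorphism-invariant relation ``$p \in \gS(N)$ does not fork over $M$'', for $M \lea N$ in $\K_\mu$. A type is \emph{basic} if it does not fork over its own domain. We use the following properties, in which all models belong to $\K_\mu$.

\begin{itemize}
\item \emph{Monotonicity}: if $p \in \gS(N)$ does not fork over $M$ and $M \lea M' \lea N' \lea N$, then $p \rest N'$ does not fork over $M'$.
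\item \emph{Density}: if $M \lea N$ and $M \neq N$, then some element of $N \setminus M$ has a basic type over $M$.
\item \emph{Existence and uniqueness}: if $M \lea N$, each basic $p \in \gS(M)$ has exactly one extension in $\gS(N)$ that does not fork over $M$.
\item \emph{Transitivity}: if $M_0 \lea M_1 \lea M_2$, $p \in \gS(M_2)$ does not fork over $M_1$, and $p \rest M_1$ does not fork over $M_0$, then $p$ does not fork over $M_0$.
\item \emph{Local character and continuity}: let $\delta < \mu^+$ be a limit ordinal, let $\seq{M_i : i \le \delta}$ be increasing continuous, and let $p \in \gS(M_\delta)$. If $p$ is basic, then it does not fork over some $M_i$ with $i < \delta$. If no $p \rest M_i$ with $i < \delta$ forks over $M_0$, then neither does $p$.
\end{itemize}

The frame is \emph{categorical} if $\K$ is categorical in $\mu$. The symmetry axiom enters this paper only through the uniqueness of limit models:

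\begin{fact}[{\cite[II.4.8]{Sh09}; see also \cite[9.2]{Bo14}}]\label{limit-fact}
If there is a good $\mu$-frame on $\K_\mu$ and $\delta, \delta' \le \mu$ are infinite regular cardinals, then any $\delta$-limit and any $\delta'$-limit over the same model of $\K_\mu$ are isomorphic.
\end{fact}

We will apply the following lemma to both frames.

\begin{lem}[Conjugation]\label{conj-lem}
Fix a good $\mu$-frame on $\K_\mu$. Let $M_1 \lea M_2$ be $\delta$-limits in $\K_\mu$, let $X \subseteq M_1$ with $|X| < \delta$, and suppose that $p \in \gS(M_2)$ does not fork over $M_1$. Then some isomorphism $M_1 \cong M_2$ fixes $X$ and takes $p \rest M_1$ to $p$.
\end{lem}
\begin{proof}
Let $M_3$ be a $\delta$-limit over $M_2$ and let $q$ be the nonforking extension of $p$ to $M_3$. By transitivity, $q$ does not fork over $M_1$. Fix $\ell \in \{1, 2\}$. By local character, the chain witnessing that $M_\ell$ is a $\delta$-limit has a member $P$ which contains $X$ and over which $q \rest M_\ell$ does not fork. Then $q$ does not fork over $P$ either. Both $M_\ell$ and $M_3$ are $\delta$-limits over $P$, so there is $f_\ell : M_\ell \cong M_3$ fixing $P$. By uniqueness, $f_\ell(q \rest M_\ell) = q$. Take $f_2^{-1} f_1$.
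\end{proof}

\subsection{The weak diamond}

We use the form known as $\Theta_{\lambda^+}$.

\begin{fact}[{\cite[\S\S 6--7]{DS78}; see also \cite[Appendix C]{Ba09}}]\label{wd-fact}
Assume $2^\lambda < 2^{\lambda^+}$. Let $h_\eta : \lambda^+ \to \lambda^+$ be given for each $\eta \in {}^{\lambda^+}2$, and let $E \subseteq \lambda^+$ be a club. Then there are $\eta, \nu \in {}^{\lambda^+}2$ and $\delta \in E$ such that $\eta \rest \delta = \nu \rest \delta$, $\eta(\delta) \neq \nu(\delta)$, and $h_\eta \rest \delta = h_\nu \rest \delta$.
\end{fact}

\section{Where are nonforking extensions realized?}\label{pair-sec}

For the rest of the paper, we assume:

\begin{hyp}\label{main-hyp}
$2^\lambda < 2^{\lambda^+}$, $\s$ is a categorical good $\lambda$-frame on $\K_\lambda$, and $\ts$ is a good $\lambda^+$-frame on $\K_{\lambda^+}$.
\end{hyp}

Forking and basic types over small models always refer to $\s$. In this section we extract from $\ts$ the two models inside which the proof takes place.

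\begin{remark}\label{limit-rmk}
For $\delta \in \{\omega, \lambda^+\}$, the $\delta$-limits in $\K_{\lambda^+}$ are exactly the saturated models. Indeed, every model in $\K_{\lambda^+}$ has a saturated universal extension, by Facts \ref{univ-fact} and \ref{sat-fact}. So over any such model there is a $\lambda^+$-limit whose successor stages are saturated, and it is saturated because $\lambda^+$ is regular. Now apply Fact \ref{limit-fact} and the uniqueness of the saturated model.
\end{remark}

\begin{lem}\label{pair-lem}
There are $M \lea N$ in $\Ksat$, with $N$ universal over $M$, that have the following property. If $B \lea A \lea N$ with $A, B$ small and $B \lea M$, and $p \in \gS(B)$ is basic, then the nonforking extension $p_A$ of $p$ to $A$ is realized by an element of $M$.
\end{lem}
\begin{proof}
Choose saturated models $\seq{N^n : n < \omega}$ in $\K_{\lambda^+}$, each universal over the previous one. Put $M := N^0$ and $N := \bigcup_{n < \omega} N^n$. By Remark \ref{limit-rmk}, $N$ is saturated.

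Suppose that no element of $M$ realizes $p_A$. For each $n$, there is an isomorphism $M \cong N^n$ fixing $B$. As $N$ is an $\omega$-limit over both models, it extends to an automorphism $\sigma_n$ of $N$. Thus no element of $N^n$ realizes $\sigma_n(p_A) = p_{\sigma_n[A]}$. Let $A^\ast \lea N$ be small and contain every $\sigma_n[A]$. Some element of $N$ realizes $p_{A^\ast}$. It belongs to some $N^n$ and realizes $p_{\sigma_n[A]}$, a contradiction.
\end{proof}

\emph{Fix such $M$ and $N$.} In the next two sections, types are computed in $N$, and ``automorphism'' means automorphism of $N$ unless we say otherwise. By saturation, each small $C \lea N$ has a small universal extension inside $N$, which can be taken to contain any given element.

\begin{remark}\label{move-rmk}
If $C \lea D \lea N$ with $C, D$ small and $D$ universal over $C$, then any small $A \lea N$ is mapped into $D$ by an automorphism fixing $C$. To see this, embed a small submodel containing $A \cup C$ into $D$ over $C$, and extend the embedding to an automorphism.
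\end{remark}

\section{From the weak diamond to uniqueness triples}\label{triple-sec}

Inside $N$, Shelah's notion of a uniqueness triple takes the following form. Note that it is invariant under automorphisms.

\begin{defin}\label{triple-def}
Let $B \lea C$ be small submodels of $N$, and let $c \in C$ have a basic type over $B$. We call $(c, B, C)$ a \emph{uniqueness triple} if the following holds. Whenever $B \lea A \lea N$ with $A$ small, and $f : A \to N$ is an embedding fixing $B$ such that neither $\gtp(c/A)$ nor $\gtp(c/f[A])$ forks over $B$, some automorphism extends $f$ and fixes $C$.
\end{defin}

\begin{lem}\label{triple-lem}
If $B \lea N$ is small and $c \in N$ has a basic type over $B$, then there is $C$ such that $(c, B, C)$ is a uniqueness triple.
\end{lem}
\begin{proof}
Suppose not. We first observe:

\begin{itemize}
\item[$(\ast)$] If $B \lea B' \lea N$, $B'$ is small, and $\gtp(c/B')$ does not fork over $B$, then there is no uniqueness triple of the form $(c, B', C)$.
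\end{itemize}

Indeed, by categoricity all small models are $\omega$-limits, so Lemma \ref{conj-lem} gives an isomorphism $B \cong B'$ taking $\gtp(c/B)$ to $\gtp(c/B')$. By Fact \ref{sat-fact} it extends to an automorphism fixing $c$, and $(\ast)$ follows by invariance.

Take resolutions $\seq{M_i : i < \lambda^+}$ of $M$ and $\seq{N_i : i < \lambda^+}$ of $N$, with $B \cup \{c\} \subseteq N_0$, with $M_{i+1}$ universal over $M_i$, and with $N_{i+1}$ universal over $N_i$. For $i < \lambda^+$ and $\eta \in {}^i 2$ we build embeddings $g_\eta : M_i \to N_i$, increasing and continuous along branches, such that, writing $B_\eta := g_\eta[M_i]$:

\begin{enumerate}
\item\label{tree-1} $B_{\seq{}} = B$, and $\gtp(c/B_\eta)$ does not fork over $B$.
\item\label{tree-2} No automorphism $\sigma$ fixing $N_i$ satisfies $\sigma g_{\eta^\frown 0} = g_{\eta^\frown 1}$.
\end{enumerate}

\underline{This is possible}: Categoricity gives $g_{\seq{}}$. At limits, take unions and use continuity of nonforking. Let $g_\eta$ be given, with $\eta \in {}^i 2$. By $(\ast)$, $(c, B_\eta, N_i)$ is not a uniqueness triple. Let $A$ and $f$ witness this, and put $f_0 := \id_A$ and $f_1 := f$. As $M_{i+1}$ is universal over $M_i$, there is an embedding $e : A \to M_{i+1}$ extending $g_\eta^{-1}$.

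For $\ell < 2$, choose an embedding $u_\ell : M_{i+1} \to N$ with $u_\ell e = f_\ell$. It extends $g_\eta$. Let $c' \in N$ realize the nonforking extension of $\gtp(c/B_\eta)$ to $u_\ell[M_{i+1}]$. By uniqueness, $c'$ and $c$ have the same type over $f_\ell[A]$. Composing $u_\ell$ with an automorphism that fixes $f_\ell[A]$ and takes $c'$ to $c$, we may therefore assume that $\gtp(c/u_\ell[M_{i+1}])$ does not fork over $B_\eta$. By transitivity it does not fork over $B$.

By Remark \ref{move-rmk}, some automorphism $\sigma_\ell$ fixes $N_i$ and maps $u_\ell[M_{i+1}]$ into $N_{i+1}$. Put $g_{\eta^\frown \ell} := \sigma_\ell u_\ell$. Since $\sigma_\ell$ fixes $B_\eta$ and $c$, this extends $g_\eta$ and satisfies (\ref{tree-1}). If $\sigma$ violated (\ref{tree-2}), then $\sigma_1^{-1} \sigma \sigma_0$ would fix $N_i$ and extend $f$, contrary to the choice of $f$.

\underline{This is enough}: For $\eta \in {}^{\lambda^+} 2$, let $g_\eta := \bigcup_{i < \lambda^+} g_{\eta \rest i} : M \to N$. Since $N$ is universal over $M$, there is an embedding $h_\eta : N \to N$ with $h_\eta g_\eta = \id_M$. Identify the universe of $N$ with $\lambda^+$, so that $N_\delta$ has universe $\delta$ for club many $\delta$. Fact \ref{wd-fact} gives $\eta$, $\nu$ and $\delta$ with $\eta \rest \delta = \nu \rest \delta$, $\eta(\delta) = 0$, $\nu(\delta) = 1$, and $h_\eta \rest N_\delta = h_\nu \rest N_\delta$. Extend $h_\eta \rest N_{\delta+1}$ and $h_\nu \rest N_{\delta+1}$ to automorphisms $\tau_0$ and $\tau_1$. Then $\tau_1^{-1} \tau_0$ fixes $N_\delta$, and
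\[
\tau_0 \, g_{\eta \rest (\delta+1)} = \id_{M_{\delta+1}} = \tau_1 \, g_{\nu \rest (\delta+1)}.
\]
This contradicts (\ref{tree-2}).
\end{proof}

\begin{lem}\label{tower-lem}
Let $C \lea D$ be small submodels of $N$. There are $\gamma < \lambda^+$, an increasing continuous chain $\seq{C_i : i \le \gamma}$ of small submodels of $N$, and elements $\seq{c_i : i < \gamma}$, such that $C_0 = C$, $D \lea C_\gamma$, and each $(c_i, C_i, C_{i+1})$ is a uniqueness triple.
\end{lem}
\begin{proof}
We build increasing continuous chains of small models $C_i \lea D_i \lea N$, starting with $C_0 := C$ and $D_0 := D$. If $C_i = D_i$, we stop and are done. Otherwise, choose $c_i \in D_i \setminus C_i$ with a basic type over $C_i$, obtain $C_{i+1}$ from Lemma \ref{triple-lem}, and let $D_{i+1}$ contain $D_i \cup C_{i+1}$. If this went on for $\lambda^+$ steps, then $D_\delta \cap \bigcup_{i < \lambda^+} C_i = C_\delta$ for club many $\delta$. But $c_\delta$ belongs to the left side and not to the right.
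\end{proof}

\section{From uniqueness triples to tameness}\label{tame-sec}

We can now introduce the lifting property and use it to place an arbitrary model inside $M$.

\begin{defin}
A \emph{pair} $(B, A)$ consists of small models with $B \lea A \lea N$ and $B \lea M$. A \emph{self-embedding} of $(B, A)$ is an embedding $A \to A$ that fixes $B$. For pairs, we write $(B, A) \tleq (B', A')$ if $B \lea B'$, $A \lea A'$, and every self-embedding of $(B, A)$ extends to a self-embedding of $(B', A')$.
\end{defin}

\begin{lem}\label{order-lem} \
\begin{enumerate}
\item\label{order-1} The relation $\tleq$ is transitive. If $(B, A) \tleq (B'', A')$ and $B \lea B' \lea B''$, then $(B, A) \tleq (B', A')$.
\item\label{order-2} Let $\delta \le \lambda^+$ be a limit ordinal and let $\seq{(B_i, A_i) : i < \delta}$ be a sequence of pairs, continuous in both coordinates, with $(B_i, A_i) \tleq (B_{i+1}, A_{i+1})$ for all $i$. Then every self-embedding of any $(B_j, A_j)$ extends to an embedding of $\bigcup_{i < \delta} A_i$ into itself that fixes $\bigcup_{i < \delta} B_i$.
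\item\label{order-3} Let $(B, A)$ be a pair, let $B \lea C \lea A$ with $A$ universal over $C$, and let $\sigma$ be an automorphism fixing $B$. Then some self-embedding of $(B, A)$ agrees with $\sigma$ at every $x \in A$ such that $\sigma(x) \in C$. In particular, $(B, C) \tleq (B, A)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (\ref{order-1}) is immediate. For (\ref{order-2}), extend one step at a time and take unions at limits. For (\ref{order-3}), Remark \ref{move-rmk} gives an automorphism $\tau$ that fixes $C$ and maps $\sigma[A]$ into $A$, and $\tau \sigma \rest A$ is as required. The last assertion follows because every self-embedding of $(B, C)$ extends to an automorphism.
\end{proof}

\begin{lem}\label{step-lem}
Let $(B, A)$ be a pair, let $C \lea D$ be small, and let $g : C \cong B$. Then there are a pair $(B', A')$ with $(B, A) \tleq (B', A')$ and an isomorphism $g' : D \cong B'$ extending $g$.
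\end{lem}
\begin{proof}
We may assume that $D \lea N$. Suppose first that $(c, C, D)$ is a uniqueness triple for some $c$. By Lemma \ref{pair-lem}, some $c' \in M$ realizes the nonforking extension of $g(\gtp(c/C))$ to $A$. By Fact \ref{sat-fact} applied to $M$, we can extend $g$ to an embedding $g' : D \to M$ with $g'(c) = c'$. Put $B' := g'[D]$. Since $g'$ extends to an automorphism, $(c', B, B')$ is a uniqueness triple. Choose a small $A' \lea N$ which is universal over a small model containing $A \cup B'$.

Let $f$ be a self-embedding of $(B, A)$. As $B \lea f[A] \lea A$, neither $\gtp(c'/A)$ nor $\gtp(c'/f[A])$ forks over $B$. So some automorphism $\sigma$ extends $f$ and fixes $B'$. Since $\sigma[A] \subseteq A$, Lemma \ref{order-lem}(\ref{order-3}) gives a self-embedding of $(B', A')$ that agrees with $\sigma$ on $A$, and hence extends $f$. Thus $(B, A) \tleq (B', A')$.

In general, take $\seq{C_i : i \le \gamma}$ from Lemma \ref{tower-lem}. Apply the first case at each successor step, and Lemma \ref{order-lem}(\ref{order-2}) at limits. This yields a pair $(B'', A')$ with $(B, A) \tleq (B'', A')$ and an isomorphism $C_\gamma \cong B''$ extending $g$. Restrict it to $D$ and use Lemma \ref{order-lem}(\ref{order-1}).
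\end{proof}

\begin{thm}\label{tame-thm}
Let $P \in \K_{\lambda^+}$, and let $p$ and $q$ be types over $P$ of length at most $\lambda$ that agree on every small submodel of $P$. Then $p = q$.
\end{thm}
\begin{proof}
Let $\seq{P_i : i < \lambda^+}$ be a resolution of $P$. We build pairs $(B_i, A_i)$ and isomorphisms $g_i : P_i \cong B_i$, all increasing and continuous in $i < \lambda^+$, such that:

\begin{enumerate}
\item\label{main-1} $(B_i, A_i) \tleq (B_{i+1}, A_{i+1})$.
\item\label{main-2} $A_{i+1}$ is universal over a small model containing $A_i \cup B_{i+1}$.
\item\label{main-3} $\bigcup_{i < \lambda^+} A_i = N$.
\end{enumerate}

\underline{This is possible}: Let $g_0$ embed $P_0$ into $M$, and put $A_0 := B_0$. At limits, take unions. Given stage $i$, Lemma \ref{step-lem} provides $g_{i+1}$ and a pair $(B_{i+1}, A')$ with $(B_i, A_i) \tleq (B_{i+1}, A')$. Let $A_{i+1} \lea N$ be small, universal over $A'$, and contain the $i$th element in a fixed enumeration of $N$. Then (\ref{main-1}) holds by Lemma \ref{order-lem}(\ref{order-1}),(\ref{order-3}).

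\underline{This is enough}: Tameness is invariant under isomorphisms, so we may identify $P$ with $\bigcup_{i < \lambda^+} B_i \lea M$. By Fact \ref{univ-fact}(\ref{univ-down}), $N$ is universal over $P$. Hence $p$ and $q$ are realized in $N$, say by $\ba$ and $\bb$. By (\ref{main-3}), both tuples lie in some $A_i$. They have the same type over $B_{i+1}$, so an automorphism fixing $B_{i+1}$ takes $\ba$ to $\bb$. By (\ref{main-2}) and Lemma \ref{order-lem}(\ref{order-3}), some self-embedding of $(B_{i+1}, A_{i+1})$ takes $\ba$ to $\bb$. By Lemma \ref{order-lem}(\ref{order-2}), it extends to an embedding $N \to N$ that fixes $P$. Therefore $p = q$.
\end{proof}

\section{On forking in two successive cardinals}\label{forking-sec}

It remains to compare the two frames. We first recall the definition of $\s_{\lambda^+}$ (see \cite[\S II.2]{Sh09}, \cite{BV17}).

\begin{defin}
Let $P \lea Q$ be in $\K_{\lambda^+}$ and let $p \in \gS(Q)$. For a small $B \lea Q$, we say that $p$ is \emph{based on $B$} if $p \rest A$ does not $\s$-fork over $B$ for any small $A$ with $B \lea A \lea Q$. We say that $p$ \emph{does not $\s_{\lambda^+}$-fork over $P$} if it is based on a small submodel of $P$. It is \emph{$\s_{\lambda^+}$-basic} if it is based on a small submodel of $Q$.
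\end{defin}

\begin{remark}\label{based-rmk}
Two types over $Q$ that are based on $B$ and agree on $B$ are equal, by uniqueness in $\s$ and Theorem \ref{tame-thm}. Also, an isomorphism fixing $B$ takes a type based on $B$ to a type based on $B$ with the same restriction to $B$.
\end{remark}

\begin{thm}\label{forking-thm}
Let $P \lea Q$ be in $\Ksat$, and let $p \in \gS(Q)$ be both $\ts$-basic and $\s_{\lambda^+}$-basic. Then $p$ does not $\ts$-fork over $P$ if and only if it does not $\s_{\lambda^+}$-fork over $P$.
\end{thm}
\begin{proof}
By Remark \ref{limit-rmk}, $P$ and $Q$ are $\lambda^+$-limits. So Lemma \ref{conj-lem} applies to $\ts$, with $X$ any subset of $P$ of cardinality at most $\lambda$.

Suppose that $p$ does not $\ts$-fork over $P$. By Lemma \ref{conj-lem}, $p \rest P$ is an isomorphic image of $p$, so it is based on some small $B \lea P$. Applying the lemma again with $X = B$, we see that $p$ is based on $B$ too.

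Conversely, suppose that $p$ is based on a small $B \lea P$. By saturation there is $f : Q \cong P$ fixing $B$. By Remark \ref{based-rmk}, $f(p) = p \rest P$, so $p \rest P$ is $\ts$-basic. Let $q$ be its $\ts$-nonforking extension to $Q$. By Lemma \ref{conj-lem}, $q$ is the image of $p \rest P$ under an isomorphism fixing $B$. By Remark \ref{based-rmk} again, $q = p$.
\end{proof}

\begin{cor}[Vasey]\label{main-cor}
Under Hypothesis \ref{main-hyp}, $\K$ is $(\lambda, \lambda^+)$-tame. Moreover, $\ts \rest \Ksat$ and $\s_{\lambda^+} \rest \Ksat$ coincide on the types that are basic for both. In particular, they are equal whenever they have the same basic types.
\end{cor}
\begin{proof}
Combine Theorems \ref{tame-thm} and \ref{forking-thm}.
\end{proof}

\begin{remark}\label{basic-rmk}
Suppose that $\s$ and $\ts$ are type-full, that is, their basic types are the nonalgebraic ones. Let $p \in \gS(Q)$ be nonalgebraic and let $\seq{Q_i : i < \lambda^+}$ be a resolution of $Q$. By local character and Fodor's lemma, there is $j$ such that $p \rest Q_\delta$ does not fork over $Q_j$ for unboundedly many $\delta$. Then $p$ is based on $Q_j$. So $\s_{\lambda^+}$ is type-full as well, and $\ts \rest \Ksat = \s_{\lambda^+} \rest \Ksat$.

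In general, the hypotheses do not determine the basic types. For example, in the totally categorical theory of the group $(\mathbb{Z}/4\mathbb{Z})^{(\omega)}$, first-order forking gives two good frames in each infinite cardinal: one on all nonalgebraic types, and one on the types of $U$-rank one. Taking the first for $\s$ and the second for $\ts$ shows that the proviso in Corollary \ref{main-cor} is needed.
\end{remark}

\begin{thebibliography}{BV17}

\bibitem[Ba09]{Ba09}
J.~T. Baldwin, \emph{Categoricity}, University Lecture Series 50, American Mathematical Society, 2009.

\bibitem[Bo14]{Bo14}
W.~Boney, \emph{Tameness and extending frames}, J. Math. Log. \textbf{14} (2014), 1450007.

\bibitem[BV17]{BV17}
W.~Boney and S.~Vasey, \emph{Tameness and frames revisited}, J. Symb. Log. \textbf{82} (2017), 995--1021.

\bibitem[DS78]{DS78}
K.~J. Devlin and S.~Shelah, \emph{A weak version of $\diamondsuit$ which follows from $2^{\aleph_0} < 2^{\aleph_1}$}, Israel J. Math. \textbf{29} (1978), 239--247.

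\bibitem[GV06]{GV06}
R.~Grossberg and M.~VanDieren, \emph{Galois-stability for tame abstract elementary classes}, J. Math. Log. \textbf{6} (2006), 25--49.

\bibitem[Ja16]{Ja16}
A.~Jarden, \emph{Tameness, uniqueness triples and amalgamation}, Ann. Pure Appl. Logic \textbf{167} (2016), 155--188.

\bibitem[JS13]{JS13}
A.~Jarden and S.~Shelah, \emph{Non-forking frames in abstract elementary classes}, Ann. Pure Appl. Logic \textbf{164} (2013), 135--191.

\bibitem[Sh09]{Sh09}
S.~Shelah, \emph{Classification theory for abstract elementary classes}, Studies in Logic 18, College Publications, 2009.

\bibitem[Va17]{Va17}
S.~Vasey, \emph{Downward categoricity from a successor inside a good frame}, Ann. Pure Appl. Logic \textbf{168} (2017), 651--692; arXiv:1510.03780.

\bibitem[Va19]{Va19}
S.~Vasey, \emph{The categoricity spectrum of large abstract elementary classes}, Selecta Math. (N.S.) \textbf{25} (2019), article 65.

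\bibitem[Va20]{Va20}
S.~Vasey, \emph{Tameness from two successive good frames}, Israel J. Math. \textbf{235} (2020), 465--500. Statement numbers refer to arXiv:1707.09008.

\end{thebibliography}

\end{document}
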